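# A SHORT PROOF OF THE SMALL-ENERGY ASYMPTOTICS FOR THE SELFADJOINT MATRIX SCHRÖDINGER OPERATOR ON THE HALF LINE

Claude

*Autonomous unpublished manuscript*

**Abstract:** A short proof is given of the theorem of Aktosun, Klaus, and Weder on the zero-energy behavior of the Jost matrix, its inverse, and the scattering matrix for the half-line matrix Schrödinger operator. The selfadjoint potential is only required to be integrable with a finite first moment, and the selfadjoint boundary condition is arbitrary. The analysis is reduced to one Wronskian identity and dominated convergence, and the algebra to a rescaling of columns. The continuity of the scattering matrix and the formula for its zero-energy value are obtained as originally stated. An example shows that one block in each of the original expansions of the Jost matrix and of its inverse must be corrected, and the sharp replacements are proved.

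**Short title:** Small-energy asymptotics on the half line

## 1. INTRODUCTION

We study the matrix Schrödinger equation
$$-\psi''+V(x)\,\psi=k^2\psi,\qquad x\in(0,+\infty),\tag{1.1}$$
in which the measurable $n\times n$ matrix function $V$ satisfies
$$V=V^\dagger,\qquad \int_0^\infty dx\,(1+x)\,\|V(x)\|<+\infty.\tag{1.2}$$
Here a dagger stands for the matrix adjoint and $\|\cdot\|$ for the operator norm. Every selfadjoint boundary condition at the origin can be written as
$$-B^\dagger\psi(0)+A^\dagger\psi'(0)=0,\tag{1.3}$$
with constant $n\times n$ matrices $A$ and $B$ obeying
$$A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0.\tag{1.4}$$

The Jost matrix $J(k)$, defined in (2.7), is continuous in the closed upper half plane $\overline{\mathbf C^+}$. Hence the scattering matrix $S(k)=-J(-k)\,J(k)^{-1}$ tends to $-I_n$ as $k\to0$ whenever $J(0)$ is invertible. The difficulty lies in the exceptional case $\det J(0)=0$, because (1.2) does not make $J(k)$ differentiable at $k=0$. That case was settled by Aktosun, Klaus, and Weder in Theorem 6.3 of [4], which gives the small-$k$ behavior of $J(k)$ and $J(k)^{-1}$, the continuity of $S(k)$ at $k=0$, and the value $S(0)$. Our goal is a simpler proof of that theorem. All numbers quoted from [4] refer to its arXiv version.

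The Dirichlet problem goes back to Agranovich and Marchenko [1]. The exceptional case is treated in [2,12] for scalar potentials and in [3] for matrix potentials on the full line. The sequel [5] refines [4] when a second moment exists, and [7] is a monograph on the subject. The central fact in [4] is that the Wronskian of the Jost solutions at energies $0$ and $k^2$ equals $ikI_n+o(k)$. It is obtained there by introducing an auxiliary regular solution and proving a weighted Gronwall estimate for it, uniformly in $k$ and $x$. The Jost matrix is then inverted by means of a Jordan basis, two permutations, and a Schur complement.

Two other approaches are close to ours. For the discrete matrix equation, Ballesteros, Franco Córdova, Garro, and Schulz-Baldes [8] dispense with the Jordan form, but they keep the auxiliary solution and its Gronwall estimate. For the scalar equation, Egorova, Kopylova, Marchenko, and Teschl [10], following Guseinov [11], divide the Wronskian that we call $w$ by $k$ and show that the quotient has an integrable Fourier transform. This yields more than continuity, but it relies on transformation operators and on the Marchenko equation.

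Our simplification comes from the identity (3.1), which we have not seen elsewhere. It displays the factor $k$ in the Wronskian explicitly, so that the limit follows from dominated convergence. The only estimates needed are those produced by the usual construction of the Jost solution. The intermediate statements (3.2), (3.5), and Proposition 3.2(b) are found in Section 5 of [4], and the idea of working at a point where the zero-energy Jost solution is invertible is taken from there. We prove all of them here, and no result of [4] is used.

One point in the original statement needs correction. Formulas (6.21) and (6.22) of [4], restated in Theorem 3.1 of [6], assert that in suitable bases the upper right block of $J(k)$ is $O(k)$ and the upper right block of $J(k)^{-1}$ has a limit. Example 5.2 shows that both assertions can fail under (1.2). They are true for the modified Jost matrix $F(k)=[I_n+o(1)]\,J(k)$ used in [4], but they do not survive the removal of the factor $I_n+o(1)$. We prove them for $F(k)$, we prove their sharp replacements for $J(k)$, and we prove all the other assertions of the theorem. We have not consulted [7] and do not know whether this correction has been noticed before.

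Section 2 recalls the Jost solution and the Jost matrix. Section 3 contains the Wronskian identity and the resulting expansion of $J(k)$. The main theorem is stated and proved in Section 4, and Section 5 gives two examples.

## 2. PRELIMINARIES

In this section we collect the standard facts [1,9] that we need, together with their short proofs. An asterisk denotes complex conjugation, and $c$ denotes constants depending only on $V$. Solutions have locally absolutely continuous derivatives on $[0,+\infty)$, and differential equations hold almost everywhere.

For $k\in\overline{\mathbf C^+}$ the Jost solution is $f(k,x)=e^{ikx}m(k,x)$, where
$$m(k,x)=I_n+\int_x^\infty dy\,D(k,y-x)\,V(y)\,m(k,y),\qquad D(k,t):=\int_0^t ds\,e^{2iks}.\tag{2.1}$$
Since $|D(k,y-x)|\le y$, iteration of (2.1) gives $m=\sum_{j\ge0}m_j$ with $m_0=I_n$ and
$$\|m_j(k,x)\|\le\frac1{j!}\left(\int_x^\infty dy\,y\,\|V(y)\|\right)^j.$$
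Thus $m$ is bounded and continuous on $\overline{\mathbf C^+}\times[0,+\infty)$, and $m(k,x)\to I_n$ as $x\to+\infty$. Differentiating (2.1) we get
$$m'(k,x)=-\int_x^\infty dy\,e^{2ik(y-x)}\,V(y)\,m(k,y),\qquad m''+2ik\,m'=V\,m.\tag{2.2}$$
Hence $m'$ is continuous as well, $f$ solves (1.1), and
$$\|m(k,x)\|\le c,\qquad \|m'(k,x)\|\le c\,\sigma(x),\qquad \sigma(x):=\int_x^\infty dy\,\|V(y)\|.\tag{2.3}$$
The function $\sigma$ tends to zero at infinity, and by Fubini's theorem
$$\int_0^\infty dx\,\sigma(x)=\int_0^\infty dy\,y\,\|V(y)\|<+\infty.\tag{2.4}$$

We write $f_0(x):=f(0,x)=m(0,x)$ and $[\Phi;\Psi]:=\Phi\Psi'-\Phi'\Psi$. If $\phi''=V\phi$, then (1.1) and $V=V^\dagger$ give
$$\frac{d}{dx}\,[f(-k^*,x)^\dagger;\phi(x)]=k^2f(-k^*,x)^\dagger\,\phi(x).\tag{2.5}$$
In particular $[f_0^\dagger;f_0]$ is constant. By (2.3) it vanishes at infinity, and so
$$[f_0(x)^\dagger;f_0(x)]=0,\qquad x\ge0.\tag{2.6}$$

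The Jost matrix is
$$J(k):=f(-k^*,0)^\dagger B-f'(-k^*,0)^\dagger A,\qquad k\in\overline{\mathbf C^+},\tag{2.7}$$
and for real $k\ne0$ the scattering matrix is
$$S(k):=-J(-k)\,J(k)^{-1}.\tag{2.8}$$
We are concerned only with small $k$, for which the existence of $J(k)^{-1}$ is part of Theorem 4.1.

## 3. SMALL-$k$ BEHAVIOR OF $J(k)$

This section contains all the analysis in the proof. From now on, limits as $k\to0$ are taken in $\overline{\mathbf C^+}$ unless stated otherwise.

**Proposition 3.1** *Assume (1.2), and let $w(k,x):=[f_0(x)^\dagger;m(k,x)]$. Then, for $k\in\overline{\mathbf C^+}$ and $x\ge0$,*
$$[f_0(x)^\dagger;f(k,x)]=ik\,e^{ikx}\left(I_n+\int_x^\infty dy\,w(k,y)\right).\tag{3.1}$$
*Consequently, for each fixed $x\ge 0$,*
$$[f(-k^*,x)^\dagger;f_0(x)]=-ikI_n+o(k),\qquad k\to0.\tag{3.2}$$

PROOF: We have $e^{-ikx}[f_0^\dagger;f]=w+ik\,f_0^\dagger m$. From $(f_0^\dagger)''=f_0^\dagger V$ and (2.2) we get $w'=-2ik\,f_0^\dagger m'$, and therefore
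$$\left(w+ik\,f_0^\dagger m\right)'=-ik\,f_0^\dagger m'+ik\,(f_0^\dagger)'\,m=-ik\,w.\tag{3.3}$$
By (2.3) we have $\|w(k,x)\|\le c\,\sigma(x)$. Thus $w$ is integrable in $x$, and $w+ik\,f_0^\dagger m\to ikI_n$ as $x\to+\infty$. Integrating (3.3) over $(x,+\infty)$ yields (3.1).

As $k\to0$, the integrand in (3.1) tends pointwise to $w(0,y)$, which is zero by (2.6). It is dominated by $c\,\sigma(y)$, which is integrable by (2.4). Hence $[f_0^\dagger;f]=ikI_n+o(k)$. Replacing $k$ by $-k^*$ and using $[\Phi;\Psi]^\dagger=-[\Psi^\dagger;\Phi^\dagger]$, we obtain (3.2). ∎

Let $\varphi(x)$ be the matrix solution to $\varphi''=V\varphi$ with $\varphi(0)=A$ and $\varphi'(0)=B$. Fix any $a\ge0$ for which $f_0(a)$ is invertible. Every large $a$ has this property, since $f_0(x)\to I_n$. Define
$$R:=f_0(a)^{-1}\varphi(a),\qquad G(k):=f(-k^*,a)^\dagger\,[f_0(a)^\dagger]^{-1},\qquad F(k):=G(k)^{-1}J(k).\tag{3.4}$$
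By continuity $G(k)=I_n+o(1)$, so $F(k)$ is defined for small $k$. The matrices $R$ and $F(k)$ are those of (6.2) in [4].

**Proposition 3.2** *Assume (1.2) and (1.4). Then:*

(a) *As $k\to0$ we have*
$$F(k)=J(0)-ikR+o(k).\tag{3.5}$$

(b) *The matrix $R$ maps $\operatorname{Ker}J(0)$ bijectively onto $\operatorname{Ker}J(0)^\dagger$.*

PROOF: Put $\theta:=\varphi-f_0R$, so that $\theta''=V\theta$ and $\theta(a)=0$. By (2.7), $J(k)$ is the value of $[f(-k^*,x)^\dagger;\varphi(x)]$ at $x=0$. Integrating (2.5) over $(0,a)$ and writing $\varphi=f_0R+\theta$ at $x=a$, we find
$$J(k)=[f(-k^*,x)^\dagger;f_0(x)]\Big|_{x=a}R+f(-k^*,a)^\dagger\,\theta'(a)-k^2\int_0^a dy\,f(-k^*,y)^\dagger\varphi(y).\tag{3.6}$$
At $k=0$, because of (2.6), this reads
$$J(0)=f_0(a)^\dagger\,\theta'(a).\tag{3.7}$$
Hence the second term on the right in (3.6) is $G(k)\,J(0)$. The first is $-ikR+o(k)$ by (3.2), and the third is $O(k^2)$. Multiplying on the left by $G(k)^{-1}=I_n+o(1)$ gives (a).

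Now let $J(0)\,u=0$. By (3.7) the solution $\theta(x)\,u$ has zero initial data at $x=a$, so it vanishes identically. At $x=0$ this means that
$$Au=f_0(0)\,Ru,\qquad Bu=f_0'(0)\,Ru.$$
If $Ru=0$, then $Au=Bu=0$, and hence $u=0$ by (1.4). Moreover,
$$J(0)^\dagger Ru=\left[B^\dagger f_0(0)-A^\dagger f_0'(0)\right]Ru=(B^\dagger A-A^\dagger B)\,u=0.$$
Thus $R$ maps $\operatorname{Ker}J(0)$ injectively into $\operatorname{Ker}J(0)^\dagger$. The two kernels have the same dimension, which proves (b). ∎

## 4. SMALL-$k$ BEHAVIOR OF $J(k)^{-1}$ AND OF $S(k)$

In this section we derive the main theorem from Proposition 3.2 by linear algebra.

Let $\mu:=\dim\operatorname{Ker}J(0)$. Choose any invertible matrices $X$ and $Y$ such that
$$Y J(0)\,X=\begin{bmatrix}0&0\\0&\mathcal D_0\end{bmatrix},\tag{4.1}$$
where $\mathcal D_0$ is invertible of size $(n-\mu)\times(n-\mu)$. Such matrices exist because $J(0)$ has rank $n-\mu$. With the same partition, define
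$$\begin{bmatrix}\mathcal A_1&\mathcal B_1\\ \mathcal C_1&\mathcal D_1\end{bmatrix}:=-i\,YRX.\tag{4.2}$$
When $\mu=0$ or $\mu=n$, the empty blocks are omitted.

One admissible choice is $X=\mathcal SP_1$ and $Y=P_2\mathcal S^{-1}$, where $\mathcal S$ is the matrix of the Jordan basis and $P_1$, $P_2$ are the permutation matrices of [4]. For that choice, (4.6) below shows that $\mathcal A_1$, $\mathcal B_1$, $\mathcal C_1$, $\mathcal D_0$ are exactly the matrices so named in [4].

**Theorem 4.1** *Assume (1.2) and (1.4). Then $\mathcal A_1$ is invertible, $J(k)$ is invertible for all small nonzero $k\in\overline{\mathbf C^+}$, and the following hold.*

(a) *As $k\to0$ in $\overline{\mathbf C^+}$,*
$$J(k)=Y^{-1}\begin{bmatrix}k\mathcal A_1+o(k)&o(1)\\ k\,\mathcal C_1+o(k)&\mathcal D_0+o(1)\end{bmatrix}X^{-1},\tag{4.3}$$
$$J(k)^{-1}=X\begin{bmatrix}\dfrac1k\,\mathcal A_1^{-1}[I_\mu+o(1)]&o(1/k)\\[2mm] -\mathcal D_0^{-1}\mathcal C_1\mathcal A_1^{-1}+o(1)&\mathcal D_0^{-1}+o(1)\end{bmatrix}Y.\tag{4.4}$$

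(b) *The same formulas hold for $F(k)$ and $F(k)^{-1}$, with the upper right blocks improved to $k\mathcal B_1+o(k)$ and $-\mathcal A_1^{-1}\mathcal B_1\mathcal D_0^{-1}+o(1)$, respectively.*

(c) *The scattering matrix is continuous at $k=0$. More precisely, $S(k)=S(0)+o(1)$ as $k\to0$ in $\mathbf R$, with*
$$S(0)=Y^{-1}\begin{bmatrix}I_\mu&0\\ 2\,\mathcal C_1\mathcal A_1^{-1}&-I_{n-\mu}\end{bmatrix}Y=2Q-I_n,\tag{4.5}$$
*where $Q$ is the orthogonal projection onto $\operatorname{Ker}J(0)^\dagger$.*

PROOF: Let
$$L:=\begin{bmatrix}\mathcal A_1&0\\ \mathcal C_1&\mathcal D_0\end{bmatrix},\qquad \Lambda(k):=\begin{bmatrix}kI_\mu&0\\0&I_{n-\mu}\end{bmatrix}.$$
By (4.1) the first $\mu$ columns of $X$ form a basis of $\operatorname{Ker}J(0)$. The first $\mu$ columns of $Y^{-1}L$ are their images under $-iR$, so by Proposition 3.2(b) they form a basis of $\operatorname{Ker}J(0)^\dagger$. The remaining columns of $Y^{-1}L$ are the last $n-\mu$ columns of $J(0)X$, which form a basis of $\operatorname{Ran}J(0)$. These two subspaces are orthogonal complements of each other. Hence $L$ is invertible, so is $\mathcal A_1$, and
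$$L^{-1}=\begin{bmatrix}\mathcal A_1^{-1}&0\\ -\mathcal D_0^{-1}\mathcal C_1\mathcal A_1^{-1}&\mathcal D_0^{-1}\end{bmatrix}.$$

From (3.5), (4.1), and (4.2) we get
$$YF(k)X=\begin{bmatrix}k\mathcal A_1+o(k)&k\mathcal B_1+o(k)\\ k\,\mathcal C_1+o(k)&\mathcal D_0+O(k)\end{bmatrix}=[L+o(1)]\,\Lambda(k).\tag{4.6}$$
Since $J(k)=[I_n+o(1)]\,F(k)$, it follows that $J(k)$ is invertible for small $k\ne0$ and that
$$J(k)=Y^{-1}[L+o(1)]\,\Lambda(k)\,X^{-1},\qquad J(k)^{-1}=X\,\Lambda(k)^{-1}[L^{-1}+o(1)]\,Y.\tag{4.7}$$
These are (4.3) and (4.4), so (a) is proved.

By (4.6), the formulas in (4.7) also hold with $F$ in place of $J$. For (b) it remains to improve the upper right block of the inverse. Let $[\,U\ \ W\,]$ be the first block row of $[YF(k)X]^{-1}$. Its product with the second block column in (4.6) is zero, and $U=k^{-1}[\mathcal A_1^{-1}+o(1)]$. Thus
$$W=-U\,[k\mathcal B_1+o(k)]\,[\mathcal D_0+O(k)]^{-1}=-\mathcal A_1^{-1}\mathcal B_1\mathcal D_0^{-1}+o(1).$$

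Finally, for real $k\neq 0$ we have $-\Lambda(-k)\,\Lambda(k)^{-1}=\operatorname{diag}\{I_\mu,-I_{n-\mu}\}$. Therefore (2.8) and (4.7) give
$$S(k)=(Y^{-1}L)\begin{bmatrix}I_\mu&0\\0&-I_{n-\mu}\end{bmatrix}(Y^{-1}L)^{-1}+o(1).$$
Multiplying out yields the first expression in (4.5). By our description of the columns of $Y^{-1}L$, the limit acts as $+1$ on $\operatorname{Ker}J(0)^\dagger$ and as $-1$ on its orthogonal complement. This is the second expression. ∎

Let us compare Theorem 4.1 with Theorem 6.3 of [4], taking $X=\mathcal SP_1$ and $Y=P_2\mathcal S^{-1}$. The first expression in (4.5) is (6.23) of [4]. The second can also be deduced from (6.23) and the unitarity of $S(0)$ proved in [6]. Formula (6.21) of [4] has two misprints: $\mathcal B_1\mathcal A_1$ stands for $\mathcal B_1$, and the final $P_1$ for $P_1^{-1}$. With that reading, (6.21) and (6.22) are the formulas of part (b), written for $J$ instead of $F$. Part (a) confirms them for $J$ in all blocks except the upper right ones. If $V$ vanishes on $(a,+\infty)$, then $G(k)=e^{ika}I_n$, and part (b) confirms the upper right blocks as well. Example 5.2 shows that in general they must be replaced by those in (4.3) and (4.4).

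## 5. EXAMPLES

In this section we illustrate (4.5) and show that (4.3) and (4.4) cannot be improved in their upper right blocks.

**Example 5.1 (The Kirchhoff boundary condition)** If $V=0$, then $J(0)=B$, and $Q$ projects onto $\operatorname{Ker}B^\dagger$. By (1.3), this is the space of constant vectors satisfying the boundary condition. For the Kirchhoff condition
$$\psi_1(0)=\dots=\psi_n(0),\qquad \psi_1'(0)+\dots+\psi_n'(0)=0,$$
that space is spanned by the vector with all entries equal to $1$. Hence $S(0)$ has the entries $2/n-\delta_{jl}$. For $n=3$ this agrees with Example 7.2 of [4].

**Example 5.2 (The upper right blocks)** Let $n=2$ and $V=\operatorname{diag}\{v,0\}$, where the scalar potential $v\ge0$ satisfies (1.2). Let $g(k,x)$ be the scalar Jost solution for $v$. Then $g(-k^*,x)^*=g(k,x)$, and the iteration of (2.1) shows that $\gamma:=g(0,0)\ge1$. With the real number $\beta:=g'(0,0)/\gamma$, the matrices
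$$A=\begin{bmatrix}1&0\\1&0\end{bmatrix},\qquad B=\begin{bmatrix}\beta&1\\0&-1\end{bmatrix}$$
satisfy (1.4), and (2.7) gives
$$J(k)=\begin{bmatrix}\beta\,g(k,0)-g'(k,0)&g(k,0)\\-ik&-1\end{bmatrix},\qquad J(0)=\begin{bmatrix}0&\gamma\\0&-1\end{bmatrix}.$$
Thus $\mu=1$, and (4.1) holds with $\mathcal D_0=-1$ for
$$X=\begin{bmatrix}1&-\gamma\\0&1\end{bmatrix},\qquad Y=X^{-1}=\begin{bmatrix}1&\gamma\\0&1\end{bmatrix}.$$
In the notation of [4], this is the choice $\mathcal S=X$ and $P_1=P_2=I_2$.

By (4.3) the first column of $J(k)$ is $O(k)$. Hence the upper right entry of $YJ(k)X$ is
$$b(k)=g(k,0)-\gamma+O(k).$$
Take $k=i\kappa$ with $\kappa>0$. Then $0\le D(i\kappa,t)\le t=D(0,t)$, so each iterate of the scalar equation (2.1) at $k=i\kappa$ is at most the corresponding iterate at $k=0$. Keeping only the difference of the terms with $j=1$, we get
$$\gamma-g(i\kappa,0)\ge\int_0^\infty dy\left(y-\frac{1-e^{-2\kappa y}}{2\kappa}\right)v(y)\ge\frac12\int_{1/\kappa}^\infty dy\,y\,v(y).\tag{5.1}$$

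For $v(x)=(1+x)^{-5/2}$ the right side of (5.1) is asymptotic to $\sqrt\kappa$. Therefore $|b(i\kappa)|\ge\sqrt\kappa/2$ for small $\kappa$, and $b(k)$ is not $O(k)$. By (4.3) the determinant of $YJ(k)X$ is $-k\mathcal A_1+o(k)$. So the upper right entry of $X^{-1}J(k)^{-1}Y^{-1}$ equals
$$\frac{b(k)}{k\mathcal A_1+o(k)},$$
which is unbounded as $k=i\kappa\to0$. Thus the upper right blocks in (6.21) and (6.22) of [4] fail for this potential, whatever constant is taken for $\mathcal B_1$.

By a suitable choice of $v$, the right side of (5.1) can be made to tend to zero as slowly as we wish. Consequently, under (1.2) alone, no rate can be attached to the upper right blocks $o(1)$ in (4.3) and $o(1/k)$ in (4.4).
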